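# A short proof of the existence of $G_2$- and $F_4$-graded groups over commutative rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Medts and Wiedemann attach a $G_2$-graded Lie algebra and a $G_2$-graded group to every cubic norm structure over a commutative ring. For cubic Jordan matrix algebras they refine both gradings to $F_4$. Their proof involves long case analyses and computer calculations. We prove their three main theorems by hand and in full generality, using a model of the Lie algebra on which $\mathrm{SL}_3$ visibly acts.

## 1. Statement and background

Throughout, $k\neq0$ is a commutative ring. No finiteness, projectivity or faithfulness is assumed of any module.

A *cubic norm pair* consists of $k$-modules $J,J'$ with a bilinear form $T:J\times J'\to k$. Each module also carries a cubic form $N$ and a quadratic map $\sharp$ to the other module. Put $a\times b=(a+b)^\sharp-a^\sharp-b^\sharp$. The following identities are required in all scalar extensions, and also with $J$ and $J'$ interchanged:

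$$N(a+b)=N(a)+T(b,a^\sharp)+T(a,b^\sharp)+N(b),\qquad T(a,a^\sharp)=3N(a),\tag{1}$$

$$a^{\sharp\sharp}=N(a)a,\qquad N(a^\sharp)=N(a)^2,\qquad a\times(a^\sharp\times b')=N(a)b'+T(a,b')a^\sharp.\tag{2}$$

By linearization, $T(a,b\times c)$ is symmetric in $a,b,c$, and

$$a^\sharp\times(a\times b)=N(a)b+T(b,a^\sharp)a.\tag{3}$$

A cubic norm structure $J$ gives a pair $(J,J)$ with an element of norm $1$.

For $t\in k^\times$, a *$t$-homotopy* is a pair of linear maps $(\phi,\phi')$ that preserves $T$ and satisfies $(\phi a)^\sharp=t\phi'(a^\sharp)$ and $N(\phi a)=tN(a)$. The same is required with $\phi,\phi'$ interchanged and $t^{-1}$ in place of $t$.

A *multiplicative conic alternative algebra* is a unital alternative algebra $C$ with a multiplicative quadratic form $n$ such that $n(1)=1$ and $c^2-n(1,c)c+n(c)1=0$. Put $\bar c=n(1,c)1-c$.

For $\Gamma=\operatorname{diag}(\gamma_1,\gamma_2,\gamma_3)$, the module $\operatorname{Her}_3(C,\Gamma)=k^3\oplus C^3$ has elements $a=\sum(\xi_ip_i+u_i[i])$. Summing over the cyclic permutations $(i,j,l)$, set

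$$\begin{aligned}
a^\sharp&=\textstyle\sum\big((\xi_j\xi_l-\gamma_j\gamma_ln(u_i))p_i+(\gamma_i\overline{u_ju_l}-\xi_iu_i)[i]\big),\\
N(a)&=\textstyle\xi_1\xi_2\xi_3-\sum\gamma_j\gamma_l\xi_in(u_i)+\gamma_1\gamma_2\gamma_3\,n(1,(u_1u_2)u_3),\\
T(a,a')&=\textstyle\sum(\xi_i\xi_i'+\gamma_j\gamma_ln(u_i,u_i')).
\end{aligned}$$

This is a cubic norm structure, and (1) and (2) hold in it [GPR, 36.5 and 33.8]. This fact is needed to state part (C) below. Apart from elementary facts on root systems, it is the only result we quote.

Let $\Phi$ be a root system, with reflections $\sigma_\alpha$. A Lie algebra is *$\Phi$-graded* if it is graded by $\mathbb Z\Phi$ with all weights in $\Phi\cup\{0\}$. A group is *$\Phi$-graded* by subgroups $U_\alpha$ if:

- **(G1)** The $U_\alpha$ are nontrivial and generate the group.
- **(G2)** For non-proportional $\alpha,\beta$, we have $[U_\alpha,U_\beta]\subseteq\langle U_{i\alpha+j\beta}: i,j\in\mathbb Z_{>0}\rangle$. Here $[g,h]=g^{-1}h^{-1}gh$.
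- **(G3)** Each $\alpha$ has a *Weyl element*: some $w\in U_{-\alpha}U_\alpha U_{-\alpha}$ with $wU_\beta w^{-1}=U_{\sigma_\alpha\beta}$ for all $\beta$.
- **(G4)** If $\Pi$ is a positive system and $\alpha\in\Pi$, then $U_{-\alpha}\cap\langle U_\beta:\beta\in\Pi\rangle=1$.

**Theorem** (De Medts–Wiedemann [DW], the three main theorems).

**(A)** *Every cubic norm pair has a $G_2$-graded Lie algebra $L=L(J,J')$ with root spaces isomorphic to $k$, $J$ or $J'$. The construction is functorial for surjective homotopies. The algebra $L$ is simple if and only if $k$ is a field and $T$ is nondegenerate.*

**(B)** *Suppose some $p\in J$ has invertible norm, as happens in a cubic norm structure. Then $\operatorname{Aut}L$ contains a $G_2$-graded group $G$ with $U_\alpha\cong L_\alpha$ for all $\alpha$.*

**(C)** *Let $J=J'=\operatorname{Her}_3(C,\Gamma)$ with $\Gamma$ invertible. Then $L$ is $F_4$-graded, with long root spaces isomorphic to $k$ and short root spaces isomorphic to $C$. The same group $G$ is $F_4$-graded, with $U_\alpha\cong L_\alpha$ for all $\alpha$.*

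In §6 we also show that $G$ is coordinatized by $(k,C)$.

### Previous work

Cubic norm pairs go back to Faulkner [F]. De Medts and Meulewaeter [DM] constructed exponentials over arbitrary fields. Smet [S] constructed a Lie algebra with exponentials for cubic norm pairs over rings, using structurable algebras and divided power representations.

Wiedemann [W1] proved that every $F_4$-graded group is coordinatized by some $(k,C)$. Voronetsky [Vo] proved an existence theorem for abstract $F_4$-graded groups. It covers a wider class of coordinate structures and uses a slightly weaker form of (G4).

The proof in [DW] checks higher Leibniz rules in 29 cases for one short root exponential. It verifies the $G_2$ Weyl elements root group by root group, and the $F_4$-grading component by component. The $F_4$ Weyl elements and one commutator relation are verified by computer, with the package described in [W2].

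### What is new

The theorem is not new. Neither is the $\mathbb Z/3$-graded model of §2, which goes back to Freudenthal; see [P, Vi] for characteristic $0$. We write it without denominators. The new contribution is the proof, specifically these steps:

1. The automorphism property of the exponentials is reduced to the vanishing of three brackets.
2. All $G_2$ relations follow from three identities, each tested on a single vector.
3. The root groups are characterized by the grading, so Weyl elements permute them automatically.
4. The $F_4$-grading of $L$ follows from one $2\times2$ computation. The $F_4$ commutator axiom and the short Weyl elements then follow formally.

From [DW] we borrow the generating set of $L$, the shape of the Weyl elements, and the use of conjugation to reach the last six roots of $F_4$. Recovering unipotent subgroups from a grading also appears in [S, Theorem A].

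## 2. The Lie algebra

For $s\in\operatorname{End}J\times\operatorname{End}J'\times k$, write $sa$ and $sa'$ for the two actions, and $\lambda=\lambda(s)$ for the last component. Put $\iota=(1,-1,3)$. Define $\partial=\partial(a,a')$ by

$$\partial b=a'\times(a\times b)-T(b,a')a,\qquad \partial b'=T(a,b')a'-a\times(a'\times b'),\qquad\lambda(\partial)=T(a,a').$$

The first identity below is immediate from (1)–(3). The other two are its linearizations.

$$\begin{gathered}\partial(a,a^\sharp)=N(a)\iota,\qquad \partial(b,a^\sharp)+\partial(a,a\times b)=T(b,a^\sharp)\iota,\\ \textstyle\sum_{\rm cyc}\partial(a,b\times c)=T(a,b\times c)\iota.\end{gathered}\tag{4}$$

Let $\mathfrak s$ be the span of $\iota$ and all $\partial(a,a')$. Every $s\in\mathfrak s$ satisfies

$$\begin{gathered}T(sb,b')+T(b,sb')=0,\\ sb\times c+b\times sc=(s+\lambda)(b\times c),\qquad sb'\times c'+b'\times sc'=(s-\lambda)(b'\times c').\end{gathered}\tag{5}$$

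This is clear for $\iota$. For $\partial(a,a')$, the first rule follows from the symmetry of the trilinear forms. The second is the last identity of (4) applied to $a'$. The third follows by interchanging $J$ and $J'$.

By (5), $[s,\partial(a,a')]=\partial(sa,a')+\partial(a,sa')$, so $\mathfrak s$ is a Lie algebra. With $I$ the identity matrix, define

$$\mathfrak g=\{A+s\in\mathfrak{gl}_3(k)\oplus\mathfrak s:\operatorname{tr}A+\lambda(s)=0\}\big/k(I-\iota),$$

$$L=\mathfrak g\oplus(k^3\otimes J)\oplus(k^3\otimes J').$$

Write $\wedge$ for the cross product on $k^3$. Extend the bracket of $\mathfrak g$ to an alternating product on $L$ by

$$\begin{aligned}
[A+s,u\otimes a]&=Au\otimes a+u\otimes sa,&[u\otimes a,v\otimes b]&=(u\wedge v)\otimes(a\times b),\\
[A+s,u\otimes a']&=-A^\top u\otimes a'+u\otimes sa',&[u\otimes a',v\otimes b']&=(u\wedge v)\otimes(a'\times b'),
\end{aligned}$$

$$[u\otimes a,v\otimes a']=(u\cdot v)\,\partial(a,a')-T(a,a')\,uv^\top.$$

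Interchanging the last two summands of $L$, and sending $A+(s_+,s_-,\lambda)$ to $-A^\top+(s_-,s_+,-\lambda)$, identifies $L(J,J')$ with $L(J',J)$. We call this *duality*.

**Proposition 1.** *$L$ is a Lie algebra.*

*Proof.* By (5) and the identity

$$Au\wedge v+u\wedge Av=(\operatorname{tr}A-A^\top)(u\wedge v),\tag{6}$$

$\mathfrak g$ acts by derivations. By duality, only two cases of the Jacobi identity remain. Let $x=u\otimes a$ and $y=v\otimes b$.

For $z=w\otimes c$, use (4) and Cramer's rule $\sum_{\rm cyc}u(v\wedge w)^\top=\det(u,v,w)I$:

$$\textstyle\sum_{\rm cyc}[x,[y,z]]=\det(u,v,w)\,T(a,b\times c)\,(\iota-I)=0.$$

For $z=w\otimes c'$ we have

$$[[x,z],y]=(u\cdot w)\,v\otimes(c'\times(a\times b))-(u\cdot w)T(b,c')\,v\otimes a-(v\cdot w)T(a,c')\,u\otimes b.$$

The sum of the last two terms is symmetric in $x$ and $y$. Since $(u\cdot w)v-(v\cdot w)u=(u\wedge v)\wedge w$, we get $[[x,z],y]-[[y,z],x]=[[x,y],z]$. ∎

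### The grading

Write $e_ia$ and $f_ia'$ for the $i$-th basis vector tensored with $a\in J$ and $a'\in J'$ respectively. Let $E_{ij}$ be the matrix units. We write $\mathfrak{sl}_3$ also for its image in $L$.

Take vectors $\epsilon_1,\epsilon_2,\epsilon_3$ with sum $0$ and $(\epsilon_i,\epsilon_j)=\delta_{ij}-\frac13$. Give $e_iJ$, $f_iJ'$, $E_{ij}$ and $\mathfrak s$ the weights $\epsilon_i$, $-\epsilon_i$, $\epsilon_i-\epsilon_j$ and $0$. This is a $G_2$-grading.

The *level* of a weight $\mu$ is $(\mu,\epsilon_1-\epsilon_2)$, and its *degree* is $(\mu,3\epsilon_3)$.

| level \ degree | $-3$ | $-2$ | $-1$ | $0$ | $1$ | $2$ | $3$ |
|---|---|---|---|---|---|---|---|
| $2$ | | | | $kE_{12}$ | | | |
| $1$ | $kE_{13}$ | | $e_1J$ | | $f_2J'$ | | $kE_{32}$ |
| $0$ | | $f_3J'$ | | $L_0$ | | $e_3J$ | |
| $-1$ | $kE_{23}$ | | $e_2J$ | | $f_1J'$ | | $kE_{31}$ |
| $-2$ | | | | $kE_{21}$ | | | |

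Let $F$ be the part of level $1$. Two facts are immediate from the definitions.

- **(L1)** For distinct $i,j,l$, the map $\operatorname{ad}E_{ij}$ sends $e_jJ$, $f_iJ'$, $kE_{jl}$, $kE_{li}$ bijectively to $e_iJ$, $f_jJ'$, $kE_{il}$, $kE_{lj}$. In particular, $z\mapsto\operatorname{ad}z$ is injective on each root space.
- **(L2)** $\mathfrak g$ is spanned by $\mathfrak{sl}_3$ and the elements $[e_2a,f_2a']$. Hence $F$ and $E_{21}$ generate $L$.

### Proof of (A)

*Functoriality.* Let $(\phi,\phi')$ be a surjective $t$-homotopy. Each $s\in\mathfrak s$ descends to a unique $\bar s$ with the same $\lambda$: indeed $\iota$ descends to $\iota$, and $\partial(a,a')$ descends to $\partial(\phi a,\phi'a')$.

Take $B\in\mathrm{GL}_3(k)$ with $\det B=t^{-1}$. Since $Bu\wedge Bv=(\det B)B^{-\top}(u\wedge v)$, the map

$$A+s\mapsto BAB^{-1}+\bar s,\qquad u\otimes a\mapsto Bu\otimes\phi a,\qquad u\otimes a'\mapsto B^{-\top}u\otimes\phi'a'\tag{7}$$

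is a surjective homomorphism. The choice $B=\operatorname{diag}(t^{-1},1,1)$ gives a functor. Taking the identity homotopy in (7) gives an action of $\mathrm{SL}_3(k)$ on $L$.

*Simplicity.* Suppose $k$ is a field and $T$ is nondegenerate. The weights of $E_{12}$, $E_{23}$, $E_{13}$, $e_1J$, $f_3J'$ lie in an open half-plane. So any nonzero ideal contains an element $z\ne0$ commuting with all of these, and each homogeneous component of $z$ commutes with them too.

By (L1) and $[e_1b,f_3b']=-T(b,b')E_{13}$, we get $z\in L_0+kE_{13}$. Its component $A+s\in L_0$ has $A$ scalar, so we may take $A=0$. Then $\lambda(s)=0$ and $s$ kills $J$ and $J'$, so $s=0$. The ideal therefore contains $E_{13}$, and equals $L$ by (L1) and (L2).

Conversely, suppose $L$ is simple. For an ideal $\mathfrak a$ of $k$, the ideal $\mathfrak aL$ meets $kE_{12}$ in $\mathfrak aE_{12}$. So $k$ is a field.

The radicals $R,R'$ of $T$ are $\mathfrak s$-stable by (5). They satisfy $R\times J\subseteq R'$ and $R'\times J'\subseteq R$, by symmetry of the trilinear forms. Hence $k^3\otimes R$, $k^3\otimes R'$, $\partial(R,J')$ and $\partial(J,R')$ span an ideal. It does not contain $E_{12}$, so $R=R'=0$. ∎

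## 3. Exponentials

For the long roots, let $x_{ij}(t)$ be the action of $I+tE_{ij}\in\mathrm{SL}_3(k)$.

For $v\in k^3$ and $a\in J$, put $D=\operatorname{ad}(v\otimes a)$ and $\exp(v,a)=1+D+D_2+D_3$, where

$$\begin{aligned}
D_2(A+s)&=-(v\wedge Av)\otimes a^\sharp,& D_3(A+s)&=N(a)\,v(v\wedge Av)^\top,\\
D_2(u\otimes b)&=-T(b,a^\sharp)\,v(v\wedge u)^\top,& D_3(u\otimes b)&=0,\\
D_2(u\otimes b')&=(v\cdot u)\,v\otimes(T(a,b')a-a^\sharp\times b'),& D_3(u\otimes b')&=0.
\end{aligned}$$

These formulas come from iterating $D$ and using $a\times a=2a^\sharp$ and $T(a,a^\sharp)=3N(a)$. That is,

$$D^2=2D_2,\qquad DD_2=3D_3,\qquad DD_3=0.\tag{8}$$

The map (7) intertwines $\exp(v,a)$ with $\exp(Bv,\phi a)$.

Write $x_i(a)$ for $\exp(v,a)$ when $v$ is the $i$-th basis vector, and define $y_i(a')$ by duality. If the permutation $(i,j,l)$ has sign $\kappa$, then

$$\begin{aligned}
x_i(a)E_{ji}&=E_{ji}-e_ja-\kappa f_la^\sharp+\kappa N(a)E_{il},\\
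x_i(a)e_jb&=e_jb+\kappa f_l(a\times b)-\kappa T(b,a^\sharp)E_{il},\\
x_i(a)f_ib'&=f_ib'+\big(\partial(a,b')-T(a,b')E_{ii}\big)+e_i\big(T(a,b')a-a^\sharp\times b'\big),\\
y_i(a')E_{ij}&=E_{ij}+f_ja'+\kappa e_la'^\sharp+\kappa N(a')E_{li}.
\end{aligned}\tag{9}$$

On the remaining weight spaces, $x_i(a)=1+\operatorname{ad}(e_ia)$.

**Proposition 2.** *The maps $x_i(a)$ and $y_i(a')$ are automorphisms of $L$.*

*Proof.* By symmetry it suffices to treat $g=x_3(a)$. It is unipotent, hence bijective, so $\{x,y\}=g^{-1}[gx,gy]$ is a second Lie bracket on $L$.

Put $\Omega(x,y)=\{x,y\}-[x,y]$. Since $D$ is a derivation, $\Omega=\sum_{r\ge2}\Omega_r$ with $\Omega_r$ of weight $r\epsilon_3$. Let $S=\{x:\Omega(x,L)=0\}$. For $x\in S$, the map $\operatorname{ad}x$ is a derivation of both brackets, so

$$[x,\Omega(y,z)]=\Omega([x,y],z)+\Omega(y,[x,z]).\tag{10}$$

In particular $S$ is a subalgebra. We show that $S=L$.

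*Step 1: easy elements of $S$.* The matrices $E_{12},E_{21},E_{31},E_{32}$ kill the third basis vector. By (6) and the formulas for $D_2,D_3$, the map $g$ fixes them and commutes with their adjoint actions. So they lie in $S$.

For $h=E_{33}-E_{11}$ we have $gh=h-e_3a$. By (8), $[\operatorname{ad}h,g]=D+2D_2+3D_3=Dg$. Thus $\operatorname{ad}(gh)\,g=g\operatorname{ad}h$, and $h\in S$.

*Step 2: three brackets.* Put $N=N(a)$ and $X=gE_{13}=E_{13}-e_1a-f_2a^\sharp+NE_{32}$. We claim that $X$ commutes with $gE_{23}$, $g(e_2b)$ and $g(f_3b')$. From the definition of the bracket,

$$\begin{aligned}
[X,E_{23}]&=-f_3a^\sharp+N(E_{33}-E_{22}),\\
[X,e_2b]&=-f_3(a\times b)+\partial(b,a^\sharp)-T(b,a^\sharp)E_{22}+Ne_3b,\\
[X,f_1b']&=-f_3b'-\partial(a,b')+T(a,b')E_{11}+e_3(a^\sharp\times b'),\\
[X,E_{31}]&=E_{11}-E_{33}+e_3a.
\end{aligned}$$

By (9), $gE_{23}=E_{23}-e_2a+f_1a^\sharp-NE_{31}$ and $g(e_2b)=e_2b-f_1(a\times b)+T(b,a^\sharp)E_{31}$. Hence

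$$\begin{aligned}
[X,gE_{23}]&=2\big(NI-\partial(a,a^\sharp)\big)+e_3(a^\sharp\times a^\sharp-2Na),\\
[X,g(e_2b)]&=\big(\partial(b,a^\sharp)+\partial(a,a\times b)-T(b,a^\sharp)I\big)+e_3\big(Nb+T(b,a^\sharp)a-a^\sharp\times(a\times b)\big).
\end{aligned}$$

Both vanish by (2)–(4).

Now put $\tau=T(a,b')$ and $m=a^\sharp\times b'$, so that $a\times m=Nb'+\tau a^\sharp$ and $T(m,a^\sharp)=2N\tau$. The brackets of $X$ with the three terms of $g(f_3b')$ in (9) are

$$\begin{gathered}
\tau E_{13}-e_1m-Nf_2b',\\
-\tau E_{13}+e_1(2m-\tau a)+f_2(2Nb'-\tau a^\sharp)+N\tau E_{32},\\
e_1(\tau a-m)+f_2(\tau a^\sharp-Nb')-N\tau E_{32}.
\end{gathered}$$

Their sum is $0$, which proves the claim.

*Step 3: $\mathfrak{sl}_3\subseteq S$.* Let $Y=\{y:\Omega(E_{13},y)=0\}$. It contains $S$ and $E_{13}$. By Step 2 it contains $E_{23}$, $e_2J$ and $f_3J'$, since these commute with $E_{13}$.

For $x\in\{E_{12},E_{31},E_{32}\}$, both $x$ and $[x,E_{13}]$ lie in $S$. So $[x,Y]\subseteq Y$ by (10). Hence $Y$ contains $\mathfrak{sl}_3$ and all root spaces.

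No $r\epsilon_3$ with $r\ge2$ is a weight, so $[e_2b,f_2b']=\{e_2b,f_2b'\}$. In both brackets $E_{13}$ commutes with $e_2b$ and $f_2b'$, and hence with this element. By (L2), $Y=L$. Thus $E_{13}\in S$, and so $\mathfrak{sl}_3\subseteq S$.

*Step 4: $S=L$.* By (10), the values of $\Omega_r$ span a graded $\mathfrak{sl}_3$-submodule $W_r$. Now $\Omega$ vanishes when an argument lies in a long root space, and all other weights have degree at least $-2$. So $W_r$ lies in degrees at least $2r-4\geq0$.

By (L1), any nonzero root vector can be moved to a nonzero vector of negative degree. Therefore $W_r\subseteq L_0$. Consequently, for homogeneous $x,y$ we have $\Omega(x,y)=0$ unless both have degree $-2$. Hence $F\subseteq S$, and $S=L$ by (L2). ∎

For $z=tE_{ij}$, $e_ia$ or $f_ia'$, write $\exp z$ for $x_{ij}(t)$, $x_i(a)$ or $y_i(a')$. Put $U_\alpha=\exp L_\alpha$, and let $G$ be the group generated by the $U_\alpha$. For $z\in L_\alpha$, the component of weight $\alpha$ of $\exp z$ is $\operatorname{ad}z$. So $\exp$ is injective on $L_\alpha$.

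## 4. The $G_2$-graded group

**Lemma 3.** *An automorphism $h$ such that $h-1$ strictly raises the level is determined by $hE_{21}$.*

*Proof.* Such automorphisms form a group, so we may suppose $hE_{21}=E_{21}$. As $h$ also fixes $E_{12}$, it fixes $E_{11}-E_{22}$, which acts on level $i$ as multiplication by $i$.

For $z\in F$ write $hz=z+cE_{12}$. Then $hz=[E_{11}-E_{22},hz]=z+2cE_{12}$, so $c=0$. By (L2), $h=1$. ∎

**Lemma 4.** *The following relations hold.*

$$x_1(a)x_1(b)=x_1(a+b),\tag{11}$$

$$x_3(a)\,y_2(b')\,x_3(a)^{-1}=x_{32}(-T(a,b'))\,y_2(b'),\tag{12}$$

$$x_{13}(t)\,x_3(a)\,x_{13}(-t)\,x_3(a)^{-1}=x_1(ta)\,x_{12}(t^2N(a))\,x_{32}(-tN(a))\,y_2(ta^\sharp).\tag{13}$$

*Proof.* The map $x_3(a)$ preserves levels and fixes $E_{21}$. So Lemma 3 applies, and we evaluate both sides on $E_{21}$ using (9).

For (11), the left side gives

$$E_{21}-e_2(a+b)-f_3(a^\sharp+a\times b+b^\sharp)+\big(N(a)+T(b,a^\sharp)+T(a,b^\sharp)+N(b)\big)E_{13}.$$

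This equals $x_1(a+b)E_{21}$ by (1). For (12), both sides give $y_2(b')E_{21}-T(a,b')E_{31}$.

For (13), put $N=N(a)$, $c=t^2N$ and $v=(t,0,1)^\top$. The left side gives

$$\exp(v,a)E_{21}=x_1(ta)E_{21}+tf_1a^\sharp-tNE_{31}+c(E_{33}-E_{11}).$$

Apply $x_1(-ta)$, which acts by

$$\begin{gathered}f_1a^\sharp\mapsto f_1a^\sharp-tN(I-3E_{11})+ce_1a,\qquad E_{31}\mapsto E_{31}+te_3a+t^2f_2a^\sharp+tcE_{12},\\ E_{33}-E_{11}\mapsto E_{33}-E_{11}-te_1a.\end{gathered}$$

The result is

$$E_{21}+c(E_{11}-E_{22})-c^2E_{12}+tf_1a^\sharp-tcf_2a^\sharp-ce_3a-tNE_{31}.$$

On the other hand, by (2),

$$x_{32}(-tN)\,y_2(ta^\sharp)E_{21}=E_{21}+tf_1a^\sharp-ce_3a-tN(E_{31}+cE_{32}).$$

Applying $x_{12}(c)$ to this gives the same result. ∎

Monomial matrices and duality together induce the whole Weyl group of $G_2$. So (11) shows that each $\exp:L_\alpha\to U_\alpha$ is an isomorphism of groups. Likewise, it suffices to check (G2) on one pair of roots of each type.

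- Two long roots: the relation holds in $\mathrm{SL}_3(k)$.
- A long and a short root at $30^\circ$ or $90^\circ$: for $j\ne3$, the matrix $I+tE_{ij}$ fixes the third basis vector, so it commutes with $x_3(a)$.
- Two short roots at $60^\circ$: this is (12).
- A long and a short root at $150^\circ$: this is (13).
- Two short roots at $120^\circ$: by the previous cases, $K=U_{\epsilon_1-\epsilon_2}U_{\epsilon_3-\epsilon_2}U_{-\epsilon_2}$ is a group normalized by $U_{\epsilon_1}$ and $U_{\epsilon_3}$. By (13) with $t=1$, the map $a\mapsto x_1(a)x_3(a)$ is a homomorphism modulo $K$. Hence $U_{\epsilon_1}$ and $U_{\epsilon_3}$ commute modulo $K$.

Say that $g$ is *supported in* a set $\Sigma$ if $g-1$ is a sum of homogeneous operators with weights in $\Sigma$. Let $\hat U_\alpha\supseteq U_\alpha$ be the group of all automorphisms supported in $\{\alpha,2\alpha,\dots\}$.

Axiom (G4) holds for the usual reason: the two groups in it are supported in opposite open half-spaces.

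Let $H^+$, $M$ and $H^-$ be generated by the root groups of positive, zero and negative level respectively. The group $M$ fixes $E_{12}$ and $E_{21}$, and it normalizes $H^\pm$ by (G2). Also by (G2), every element of $H^+$ is a product $\prod\exp z_\gamma$ with one factor for each root $\gamma$ of positive level.

**Lemma 5.**

(a) *If $h\in H^\pm$ is supported in an additively closed set $\Sigma$, then $h\in\langle U_\gamma:\gamma\in\Sigma\rangle$.*

(b) *$U_\alpha$ equals $\hat U_\alpha\cap H^+$, $\hat U_\alpha\cap M$ or $\hat U_\alpha\cap H^-$, according as the level of $\alpha$ is positive, zero or negative.*

*Proof.* (a) By symmetry let $h=\prod\exp z_\gamma\in H^+$. If $\gamma$ has level $1$, then the component of weight $\gamma$ of $h$ is $\operatorname{ad}z_\gamma$. So $z_\gamma=0$ unless $\gamma\in\Sigma$. The single factor of level $2$ is then also supported in $\Sigma$, and the same conclusion holds for it.

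(b) By (a) and duality, only $\alpha=\epsilon_3$ remains. Let $g\in\hat U_\alpha\cap M$. After multiplying $g$ by a suitable $x_3(b)$, we have $gE_{23}=E_{23}+f_1b'+rE_{31}$. The element $h=x_{13}(1)\,g\,x_{13}(-1)\,g^{-1}$ lies in $H^+$, and

$$hE_{21}=x_{13}(1)(E_{21}+gE_{23})=E_{21}+f_1b'-f_3b'+r(E_{31}+E_{11}-E_{33}-E_{13}).$$

This has no component in $kE_{23}$ or $e_2J$. So in $h=\prod\exp z_\gamma$, the factors belonging to $kE_{13}$ and $e_1J$ are trivial. The other factors do not lower the degree, which forces $b'=0$ and $r=0$. Thus $g$ fixes $E_{23}$. Lemma 3, with the indices $1$ and $3$ interchanged, gives $g=1$. ∎

Call an automorphism $w$ an *$\alpha$-reflection* if $wL_\mu=L_{\sigma_\alpha\mu}$ for all $\mu$.

**Corollary 6.** *Let $w\in M$, and let $\alpha$ be a root of level $0$. Suppose $wL_\mu\subseteq L_{\sigma_\alpha\mu}$ for all $\mu$ of level $1$. Then $w$ is an $\alpha$-reflection, and $wU_\beta w^{-1}=U_{\sigma_\alpha\beta}$ for all $\beta$.*

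*Proof.* The first claim follows from (L2). Hence $w$ conjugates $\hat U_\beta$ to $\hat U_{\sigma_\alpha\beta}$. It also normalizes $H^\pm$ and $M$, so Lemma 5(b) gives the second claim. ∎

### Proof of (B)

The root groups are nontrivial, because $p$ and $p^\sharp$ have invertible norm. Only (G3) remains.

The monomial matrices $w_{ij}=x_{ji}(-1)x_{ij}(1)x_{ji}(-1)$ are Weyl elements for the long roots. A conjugate of a Weyl element by a Weyl element is again one. So it suffices to find a Weyl element for $\epsilon_3$.

Put $q=N(p)^{-1}p^\sharp$ and $w_p=y_3(q)x_3(p)y_3(q)$. By (2) and (9),

$$x_3(p)E_{13}=E_{13}-e_1p-f_2p^\sharp+N(p)E_{32}=N(p)\,y_3(-q)E_{32}.$$

As $y_3(q)$ fixes $E_{13}$, we get $w_pE_{13}=N(p)E_{32}$. Since $w_p^{-1}=w_{-p}$, the map $w_p$ interchanges $kE_{13}$ and $kE_{32}$. Bracketing with $E_{21}$ shows that it also interchanges $kE_{23}$ and $kE_{31}$.

Inside $F$, the centralizer of $\{E_{23},E_{32}\}$ is $e_1J$, and the centralizer of $\{E_{31},E_{13}\}$ is $f_2J'$. So $w_p$ interchanges these two spaces as well. By Corollary 6, it is an $\epsilon_3$-reflection and a Weyl element. ∎

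## 5. Proof of (C)

The maps $\phi(\xi_i,u_i)=(\gamma_i\xi_i,u_i)$ and $\phi'(\xi_i,u_i)=(\gamma_i^{-1}\xi_i,\gamma_j^{-1}\gamma_l^{-1}u_i)$ form a bijective $\gamma_1\gamma_2\gamma_3$-homotopy from $\operatorname{Her}_3(C,I)$ to $\operatorname{Her}_3(C,\Gamma)$. By (7) it identifies the Lie algebras and their root groups. So we may assume $\Gamma=I$.

The six summands of $J$ are orthogonal for $T$, and $N$ vanishes on each. We have $p_i^\sharp=0$ and $c[i]^\sharp=-n(c)p_i$. For cyclic $(i,j,l)$, the only nonzero products of summands are

$$\begin{gathered}p_j\times p_l=p_i,\qquad p_i\times c[i]=-c[i],\\ c[i]\times d[i]=-n(c,d)p_i,\qquad c[j]\times d[l]=\overline{cd}\,[i].\end{gathered}\tag{14}$$

Take vectors $\eta_1,\eta_2,\eta_3$ orthogonal to the $\epsilon_i$, with sum $0$ and $(\eta_i,\eta_j)=\frac12(\delta_{ij}-\frac13)$. Give $kp_i$ and $C[i]$ the weights $2\eta_i$ and $-\eta_i$ in $J$, and the opposite weights in $J'$.

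Then $T$ and $\times$ are homogeneous. So $\mathfrak s$ is spanned by homogeneous elements, and the grading of $L$ is refined. From now on, weights refer to this finer grading. Let $\pi$ be the projection that kills the $\eta_i$.

The root system $F_4$, written with respect to its subsystem $A_2\times A_2$, consists of

$$\text{long roots: }\ \epsilon_i-\epsilon_j,\ \ \pm(\epsilon_i+2\eta_j);\qquad\text{short roots: }\ \eta_i-\eta_j,\ \ \pm(\epsilon_i-\eta_j).$$

Thus the weights $\mu$ of $L$ with $\pi\mu\ne0$ are exactly the 42 roots other than the $\eta_i-\eta_j$. Their weight spaces are copies of $k$ for long roots and of $C$ for short roots. For these roots put $U_\alpha=\exp L_\alpha$. By (9), $U_\alpha\subseteq\hat U_\alpha$.

**Step 1: long reflections.** Let $\beta=\epsilon_3+2\eta_i$ and $w_\beta=y_3(p_i)x_3(p_i)y_3(p_i)$. Put $D^+=\operatorname{ad}(e_3p_i)$ and $D^-=\operatorname{ad}(f_3p_i)$.

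As $\beta$ is long, the $\beta$-string through a weight $\mu$ of $F$ is $\{\mu,\sigma_\beta\mu\}$. If $\mu\perp\beta$, then $w_\beta$ fixes $L_\mu$. The spaces $L_\mu\subseteq F$ with $(\mu,\beta)=-1$ are

$$kE_{13},\quad e_1kp_j,\quad e_1kp_l,\quad e_1C[i],\quad f_2kp_i.$$

By (14) and $T(p_i,p_i)=1$, the map $D^+$ sends each of these bijectively to $L_{\mu+\beta}$, with inverse $-D^-$. So $w_\beta$ acts on $L_\mu\oplus L_{\mu+\beta}$ as

$$\begin{pmatrix}1&-1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix}\begin{pmatrix}1&-1\\0&1\end{pmatrix}=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

By (L2), $w_\beta$ is a $\beta$-reflection.

Let $\mathcal W$ be the group generated by the three $w_\beta$ and the $w_{ij}$. It induces the reflections in all long roots. These roots form a system of type $D_4$, so $\mathcal W$ is transitive on them.

**Step 2: the grading of $L$.** Let $\mu\ne0$ with $\pi\mu=0$. Some long root $\gamma$ is not orthogonal to $\mu$, and then $\pi(\sigma_\gamma\mu)\ne0$. By Step 1, $L_\mu\cong L_{\sigma_\gamma\mu}$. Hence $L_\mu\cong C$ if $\mu$ is a root, and $L_\mu=0$ otherwise. So $L$ is $F_4$-graded, with the stated root spaces.

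**Step 3: the root groups.** Lemma 5(a) holds for the finer grading, with the same proof. If $\pi\alpha\ne0$, then $U_\alpha=U_{\pi\alpha}\cap\hat U_\alpha$, so Lemma 5(b) holds for $\alpha$.

For the six roots with $\pi\alpha=0$, we *define* $U_\alpha=\hat U_\alpha\cap M$. Then Lemma 5 and Corollary 6 hold for $F_4$, and the 48 groups $U_\alpha$ generate $G$.

If $\pi\alpha=0$, an element of $\hat U_\alpha$ fixes $\mathfrak{sl}_3$ and preserves each $e_iJ$ and $f_iJ'$. By (L1) it acts on $k^3\otimes J$ and $k^3\otimes J'$ through the second factor. So it commutes with $\mathrm{SL}_3(k)$.

It follows that the $w_{ij}$ are Weyl elements for $F_4$. So are the $w_\beta$, by Corollary 6. Conjugating as in Step 2 gives an isomorphism $\exp:L_\alpha\to U_\alpha$ for the six new roots too, where $\exp z$ again has component $\operatorname{ad}z$ in weight $\alpha$.

Axiom (G1) holds because $n(1)=1$ forces $C\ne0$. Axiom (G4) holds as before.

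**Step 4: commutators.** Let $\alpha,\beta$ be non-proportional roots. In $F_4$, the long roots orthogonal to $\alpha$ span $\alpha^\perp$, since they form a system $3A_1$ or $A_3$. So one of them has positive inner product with $\beta$. Conjugating by $\mathcal W$, we may assume that it is $\epsilon_1-\epsilon_2$. Then $U_\alpha\subseteq M$ and $U_\beta\subseteq H^+$.

For $g\in U_\alpha$ and $h\in U_\beta$ we therefore have $[g,h]\in H^+$. Moreover,

$$[g,h]-1=g^{-1}h^{-1}\big((g-1)(h-1)-(h-1)(g-1)\big).\tag{15}$$

So $[g,h]$ is supported in $\mathbb Z_{>0}\alpha+\mathbb Z_{>0}\beta$. Lemma 5(a) gives (G2).

**Step 5: short Weyl elements.** Let $\alpha=\epsilon_3-\eta_i$ and $\beta=\epsilon_3+2\eta_i$. These roots are orthogonal, and $\beta+2\alpha=3\epsilon_3$. Put $w_\alpha=y_3(1[i])\,x_3(1[i])\,y_3(1[i])$.

The element $p=p_i+1[i]$ has $p^\sharp=-p$ and $N(p)=-1$, so $q=p$ in the proof of (B). By Step 4, $U_{\pm\alpha}$ commutes with $U_{\pm\beta}$. Hence $w_p=w_\beta w_\alpha$.

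The map $w_\alpha$ sends $L_\mu$ into $\bigoplus_rL_{\mu+r\alpha}$, and $w_\beta$ sends $L_{\mu+r\alpha}$ bijectively to $L_{\sigma_\beta\mu+r\alpha}$. By the proof of (B), $w_p$ reverses degrees. So an index $r$ can occur only if

$$(\sigma_\beta\mu+r\alpha,\ \beta+2\alpha)=-(\mu,\ \beta+2\alpha).$$

This says $r=-2(\mu,\alpha)$, that is, $\mu+r\alpha=\sigma_\alpha\mu$. By Corollary 6, $w_\alpha$ is a Weyl element.

Up to sign, every root is conjugate under $\mathcal W$ to some $\epsilon_i-\epsilon_j$ or $\epsilon_3-\eta_i$. Conjugating the Weyl elements already found therefore gives (G3). ∎

## 6. The coordinate algebra of $G$

We finish by showing that the group in (C) is coordinatized by $(k,C)$. We keep $\Gamma=I$.

Define coordinates $z_\alpha(u)\in L_\alpha$ as follows.

- For long $\alpha$ and $u\in k$, take $uE_{ij}$, $e_i(up_j)$ or $f_i(up_j)$.
- For short $\alpha$ and $u\in C$, take $e_iu[j]$, $f_iu[j]$ or $\partial(p_i,u[l])\in L_{\eta_i-\eta_j}$.

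The last coordinate is bijective, because it equals $w_\beta(f_3u[l])$ for $\beta=\epsilon_3+2\eta_i$. Put $\theta_\alpha=\exp\circ z_\alpha$, and choose the simple roots

$$\delta_1=\epsilon_3+2\eta_1,\quad\delta_2=\epsilon_1-\epsilon_3,\quad\delta_3=\epsilon_3-\eta_1,\quad\delta_4=\epsilon_2-\eta_3.$$

**Proposition 7.** *For $s,t\in k$ and $c,d\in C$,*

$$\begin{aligned}
[\theta_{\delta_1}(s),\theta_{\delta_2}(t)]&=\theta_{\delta_1+\delta_2}(-st),\\
[\theta_{\delta_2}(s),\theta_{\delta_3}(c)]&=\theta_{\delta_2+\delta_3}(sc)\,\theta_{\delta_2+2\delta_3}(s\,n(c)),\\
[\theta_{\delta_2+\delta_3}(c),\theta_{\delta_3}(d)]&=\theta_{\delta_2+2\delta_3}(n(c,d)),\\
[\theta_{\delta_4}(c),\theta_{\delta_3}(d)]&=\theta_{\delta_3+\delta_4}(\overline{cd}).
\end{aligned}$$

*The Weyl elements of §5 act on coordinates by $u\mapsto\pm u$ for long roots, and by $u\mapsto\pm u$ or $u\mapsto\pm\bar u$ for short roots.*

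*Proof.* The second formula is (13) with $t=-s$ and $a=-c[1]$. In the other three, (G2) allows only one root group. Then (15) gives $[\exp y,\exp z]=\exp[y,z]$, and $[y,z]$ is read off from the bracket and (14).

The claim on Weyl elements is clear for the $w_{ij}$. So let $w$ be one of the elements $w_\beta,w_\alpha\in M$ of Steps 1 and 5.

By (9) and (14), the coordinate maps of the three factors of $w$ on $F$ are built from three kinds of maps: identities, the unit map $k\to C$, and $c\mapsto n(1,c)$. They are formed by composition and by linear combination with integer coefficients that do not depend on $(k,C)$.

So $w$ acts on each long coordinate of $F$ by a universal integer. It acts on each short coordinate by $c\mapsto mc+m'n(1,c)1$, with universal integers $m,m'$. Take $k=\mathbb Z$ and $C=\mathbb Z[\sqrt{-1}]$. Bijectivity forces the first integer, $m$ and $m+2m'$ to be $\pm1$. This proves the claim on $F$.

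The element $w$ fixes $E_{12}$ and $E_{21}$. For a root $\mu$ of level $0$ or $-1$, there is a long root $\gamma$ such that $\mu+\gamma$ is a root of level $1$. For every such pair, (L1) and the products with $p_i$ in (14) give $[z_\gamma(1),z_\mu(u)]=\pm z_{\mu+\gamma}(u)$. Applying $w$ transfers the claim from $\mu+\gamma$ to $\mu$. ∎

Now negate the coordinates of $\delta_2+\delta_3$ and $\delta_2+2\delta_3$, and conjugate that of $\delta_3+\delta_4$. The four formulas become exactly those of Wiedemann's coordinatization theorem [W1, 10.7.8]. We do not tabulate the individual signs of the Weyl action, which depend on such normalizations.
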